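\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mis}{mis}

\begin{document}
\title{Find Cycles of Almost Every Length in 4-Connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We shrink a long cycle face by face, keeping on it a small piece of adjustable length, and prove the following for $4$-connected planar graphs $G$ of order $n$:
\begin{itemize}
\item $G$ has cycles of $n-o(n)$ different lengths.
\item If $G$ has $\Omega(n)$ disjoint triangles and all its faces have length $o(n)$, then $G$ has a cycle of every length between $o(n)$ and $n-o(n)$.
\end{itemize}
The first statement is the asymptotic form of Bondy's 1973 conjecture that $4$-connected planar graphs are almost pancyclic. The best general bound previously known to us is $\frac n2+O(1)$.
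\end{abstract}

\section{Introduction}

Which cycle lengths must a well-connected planar graph of order $n$ have? Lo~\cite{Lo} proved a lemma on subtrees of specified weight and deduced that every planar hamiltonian graph with minimum degree at least $4$ has cycles of the lengths $\lfloor\frac n2\rfloor,\dots,\lceil\frac n2\rceil+3$. This was motivated by conjectures of Bondy and Malkevitch, which predict that a $4$-connected planar graph misses at most one of the lengths $3,\dots,n$. For the graphs in these conjectures we pass from a bounded window around $\frac n2$ to almost all lengths.

\begin{theorem}\label{thm:main}
Every $4$-connected planar graph of order $n$ has cycles of $n-o(n)$ different lengths.
\end{theorem}

The theorem does not extend to all the graphs considered by Lo, since there are $4$-regular planar hamiltonian graphs with only $\frac n2+5$ cycle lengths~\cite{Mal71}. If triangles are plentiful and no face is very long, our proof leaves no gaps.

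\begin{theorem}\label{thm:all}
For every $\eps>0$ there is $\delta>0$ such that the following holds for large $n$. If a $4$-connected plane graph of order $n$ has $\eps n$ disjoint triangular faces and no face longer than $\delta n$, then it has a cycle of every length between $\eps n$ and $(1-\eps)n$.
\end{theorem}

We do not prove the exact conjectures, and we make no attempt to optimize the error term.

The method is as follows. We find a long cycle on which a small piece can be shortened by any amount up to some $t=\Theta(n)$, and then delete the faces inside the cycle one at a time. Deleting a face of length at most $t$ skips no cycle length. The difficulty lies in the longer faces. We show that one of two candidates can always be deleted at almost no cost: some of its vertices are collected again by Tutte paths, and the others are paid for by enlarging the cycle along the second candidate. This is done in Section~\ref{sec:shrink}. In Section~\ref{sec:spectra} we discuss earlier work, construct the cycles from which the process starts, and prove both theorems.

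\section{Notation}

Throughout, $G$ is a $4$-connected graph of order $n$ embedded in the sphere. Faces are identified with their boundary cycles. For a path, cycle or face $X$ we write $|X|$ for its number of edges, so $\sum_f|f|<6n$. Disjoint means vertex-disjoint, and $N(B)$ is the set of neighbours of $B$ outside $B$. An integer $3\le k\le n$ is \emph{missing} if $G$ has no cycle of length $k$, and $\mis[x,y]$ is the number of missing integers in $[x,y]$.

We fix a small $\eps>0$. The constants hidden in $O(\cdot)$ are absolute. All other constants, including those meant by $\Omega(n)$ and by ``bounded'', may depend on $\eps$ and on constants chosen earlier, but not on $G$. We assume that $n$ is large in terms of them.

A \emph{disk} $D$ is the set of faces on one side of a cycle $\partial D$. To \emph{erase} $D$ is to delete the vertices and edges in its interior, which makes it a single face. If a set of faces is connected in the dual graph, then these faces form a $2$-connected graph. The other faces of that graph are disks, called the \emph{holes} of the set. The \emph{petal} of a face $f$ at an edge $e$ is the other face containing $e$.

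We use the following facts.
\begin{itemize}
\item[(F1)] Faces are induced cycles, and two faces meet in at most a vertex or an edge.
\item[(F2)] Two petals of $f$ have no common vertex outside $f$.
\item[(F3)] Let $v\notin f$, and let $g_1,g_2$ be faces at $v$ that are not consecutive around $v$. If $u_i\in g_i\cap f$ for $i=1,2$, then $vu_1u_2$ is a face.
\item[(F4)] In a simple planar bipartite graph with classes $X,Y$ we have $\sum_{x\in X}\max\{d(x)-2,0\}\le2|Y|$. Hence, for $U\subseteq V(G)$, the components $B$ of $G-U$ of bounded order satisfy $\sum_B|N(B)|\le4|U|$.
\end{itemize}
Facts (F1) and (F4) are standard; the last assertion uses $|N(B)|\ge4$. A common vertex in (F2) would force a vertex of degree $3$ if the two edges are adjacent, and would form a $3$-cut with two vertices of $f$ otherwise. In (F3) we have $u_1\ne u_2$ by (F1). One side of the closed curve through $v,g_1,u_1,f,u_2,g_2$ contains no vertex. It contains at least two edges at $v$, so these are $vu_1,vu_2$ and they lie on a triangular face.

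We also need three theorems.
\begin{itemize}
\item[(T1)] (Thomassen~\cite{Tho}) Let $F$ be a face of a $2$-connected plane graph $H$, let $x,y$ be distinct vertices of $F$, and let $e$ be an edge of $F$. There is an $x$--$y$ path $L$ through $e$ such that every component of $H-V(L)$ has at most three neighbours on $L$, and at most two if it meets $F$.
\item[(T2)] (Lipton and Tarjan~\cite{LT}) For every $\xi>0$ there is $M(\xi)$ such that every planar graph of order $n$ has a set of at most $\xi n$ vertices whose deletion leaves only components of order at most $M(\xi)$.
\item[(T3)] (Mann~\cite{Mann}) Let $A_1,\dots,A_k$ be sets of non-negative integers containing $0$, with $|A_i\cap[1,x]|\ge x/k$ for all $i$ and all positive integers $x$. Then $A_1+\dots+A_k$ contains every non-negative integer.
\end{itemize}
Applied block by block, (T1) also gives such a path through a prescribed vertex of $F$ if we only assume that $H+xy$ is $2$-connected.

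Finally, let $D$ be a disk with at least two faces in a $2$-connected plane graph. A \emph{bridge} of $D$ is a chord of $\partial D$ in $D$, or a component of the interior vertices together with its edges to $\partial D$. Its vertices on $\partial D$ are its \emph{attachments}. For each arc of $\partial D$ between consecutive attachments, the path in the bridge nearest to that arc borders a single face on the side of the arc. Joining every bridge to these faces gives the \emph{bridge tree} of $D$. It is a tree because each of its edges corresponds to a path that separates $D$. The degree of a bridge is its number of attachments, and every face with an edge on $\partial D$ is a node. Every leaf is a face that meets $\partial D$ in a non-trivial path, and deleting it from $D$ leaves a disk.

\section{Find Cycles by Shrinking a Disk}\label{sec:shrink}

We state the main lemma in Section~\ref{sec:cores}, prepare its proof in Sections~\ref{sec:detours} and~\ref{sec:ends}, and prove it in Section~\ref{sec:proof}.

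\subsection{Adjusters and Cores}\label{sec:cores}

Put $M:=M(\eps)$ and $\lambda:=\lceil M/\eps\rceil$. For every constant $K\ge2\lambda$ we fix an integer $t=t(K)$ such that
\begin{equation}\label{eq:t}
t\ge\delta(K)\,n\qquad\text{and}\qquad(q+1)\lambda^3Kt\le\eps n,
\end{equation}
where $\delta(K)>0$ is a constant and $q=q(t)$ is the number of faces longer than $t$. To see that $t$ exists, note that the sum of $t\,q(t)$ over all powers of two is at most $2\sum_f|f|<12n$. Hence, for $\zeta:=\eps/(2\lambda^3K)$, one of the $\lceil12/\zeta\rceil$ largest powers of two below $\zeta n$ satisfies $t\,q(t)\le\zeta n$. A face is \emph{long} if it is longer than $t$, and \emph{short} otherwise. Note that $q$ is bounded.

A set $\Gamma$ of edges is an \emph{adjuster} if there is an integer $0\le a\le|\Gamma|$ such that, for every cycle $Z$ containing $\Gamma$, the \emph{window} $[\,|Z|-a,\,|Z|-a+t\,]$ contains at most $\eps t$ missing integers. It is \emph{exact} if the windows contain none. (The name is borrowed from~\cite{LM}.) An \emph{ear} of a path or cycle is a subpath $xyz$ with $xz\in E(G)$. An edge set containing $t$ disjoint ears is an exact adjuster.

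A \emph{$K$-core} of a disk $D$ is a disk $D_0\subseteq D$, together with a \emph{main face} $f_0\in D_0$ and an adjuster $\Gamma\subseteq E(\partial D_0)\cap E(\partial D)$, such that $|\Gamma|\le Kt$ and at most $Kt$ edges of $\partial D_0$ are not on $f_0$.

\begin{lemma}\label{lem:main}
Let $D$ be a disk that has a $K$-core and no face longer than $\ell$. Then $\mis[\ell,|\partial D|]=O(\eps n)$. If $q=0$ and the adjuster is exact, then $\mis[\ell+Kt,|\partial D|-Kt]=0$.
\end{lemma}

Cores can be found by averaging.

\begin{lemma}\label{lem:core}
Suppose that $\partial D$ contains at least $32n/(Kt)$ edge-disjoint paths of length at least two that are exact adjusters. Then $D$ has a $K$-core with an exact adjuster. In particular, this holds if $\partial D$ has $64n/K$ disjoint ears.
\end{lemma}
\begin{proof}
Take $r:=\lceil32n/(Kt)\rceil$ such paths $\Gamma_1,\dots,\Gamma_r$. Let $F_j$ be the set of faces of $D$ that contain an inner vertex of $\Gamma_j$. By (F4), the lengths of the short faces in $F_j$, summed over all $j$, total at most $12n+2rt\le16n$. So their total exceeds $Kt$ for at most $r/2$ indices $j$. Applying (F4) to the long faces and the outside of $D$, we see that at most $2(q+1)\le r/16$ sets $F_j$ contain two long faces. At most $r/32$ paths are longer than $Kt$.

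Choose $j$ of none of these three kinds. The set $F_j$ is connected in the dual. Let $D_0$ be the complement of its hole that contains the outside of $D$. Then $\partial D_0$ contains $\Gamma_j$ and consists of edges of faces in $F_j$. As main face take the long face of $F_j$ if there is one, and any face of $F_j$ otherwise.
\end{proof}

\subsection{Detours}\label{sec:detours}

We next show that ears can be found along long faces. Let $M',\lambda'$ be constants and let $W$ be a set of $w\ge1$ faces longer than $\lambda'$. Partition the vertices of these faces into $r$ \emph{segments}, each a path of order at most $\lambda'$ on a face of $W$, so that every vertex lying on two faces of $W$ is a segment by itself. Let $U\subseteq V(G)$ contain the ends of all segments. A \emph{cell} is a component of $G-U$ of order at most $M'$.

A \emph{detour} for a segment $\sigma$ is a path that joins two vertices $x,y$ of $\sigma$, has an ear, and meets the faces of $W$ only in vertices of the subpath $\sigma[x,y]$. To \emph{insert} it is to use it in place of $\sigma[x,y]$. It \emph{encloses} the faces lying between it and $\sigma[x,y]$. Disjoint detours for different segments of one face enclose disjoint sets of faces.

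A cell $B$ is \emph{good} if it meets at most two segments and one of them, say $\sigma$, has a detour with all its vertices in $B\cup\sigma$. An edge of a face of $W$ is \emph{free} if its ends are the only vertices of its petal that lie on faces of $W$.

\begin{lemma}\label{lem:detour}
The cells that are not good contain $O(w|U|+rM')$ free edges in total.
\end{lemma}
\begin{proof}
Represent each segment by a new vertex inside its face. Then (F4) shows that at most $2r$ cells meet three segments, and these contain $O(rM')$ free edges. By (F2), $O(w|U|)$ petals meet $U$. Since $\sum_B|N(B)|\le4|U|$, it suffices to prove the following. Let $B$ meet only the segments $\sigma$ and $\sigma'$, where $\sigma'$ may be empty, and put $k:=|N(B)|+1$. If $p>6k$ edges of $\sigma$ have their petals in $B-\sigma'$, then $B$ is good.

Let $f\in W$ contain $\sigma$. Consider $f$ and the faces with all their vertices in $B-\sigma'$, and let $\mathcal F$ be the component of $f$ in the subgraph of the dual that they induce.

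Suppose first that $\mathcal F$ contains a triangle. A shortest chain of faces from $f$ to it, with $f$ omitted, forms a $2$-connected subgraph of $B-\sigma'$ containing an edge of $\sigma$. Let $x,y$ be the first and last vertices of $\sigma$ in this subgraph. Take two disjoint paths in it from $\{x,y\}$ to the triangle, and join them through the third vertex of the triangle. This is a detour.

Now suppose that $\mathcal F$ contains no triangle. Let $H$ be the graph formed by $\mathcal F$, let $h$ be the number of holes, and let $b(v)$ be the number of holes at $v$. Euler's formula gives
\[
8=\sum_{v\in V(H)}\bigl(4-d_H(v)-b(v)\bigr)+\sum_{g\in\mathcal F}(4-|g|)+4h .
\]
A vertex of degree $2$ in $H$ contributes $1$, and no other vertex contributes a positive amount. At most $|f|-p$ vertices of $f$ have degree $2$. Hence at least $p+4-4h$ vertices of degree $2$ lie outside $f$.

Regard $\sigma'$ and each vertex of $N(B)-\sigma'$ as a \emph{colour}. A colour is connected and meets no face of $\mathcal F-f$, so the faces other than $f$ that meet it all lie in one hole. Every face outside $\mathcal F$ that has an edge in $E(H)-E(f)$ meets some colour, and we give it one such colour. Every hole contains a coloured face, so $h\le k$. By planarity, the cyclic sequence of colours around a hole has no subsequence $abab$. It therefore changes at most twice as often as it has colours, and there are at most $2k$ changes altogether.

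Since $p+4-4h>2k$, there is a vertex $v\notin f$ of degree $2$ in $H$ such that the faces $g_1,g_2\notin\mathcal F$ at its two edges have the same colour. As $d_G(v)\ge4$, these faces are not consecutive around $v$, so they share only $v$. Their colour is therefore $\sigma'$. By (F3), $v$ forms a triangle with an edge of $\sigma'$, which gives a detour for $\sigma'$.
\end{proof}

To apply the lemma to one long face at a time, we fix a set $U_f$ for each long face $f$ such that all components of $G-U_f$ meeting $f$ have order at most $M$, and
\begin{equation}\label{eq:U}
\sum_f|U_f|=O(\eps n).
\end{equation}
To obtain these sets, take a set $U_0$ from (T2) with $\xi=\eps$. Add to it the at most $2q$ components that meet three long faces. Let $U_f$ consist of $U_0\cap f$ and the neighbours of all components of $G-U_0$ that meet $f$. Then \eqref{eq:U} follows from (F1) and (F4). For short faces put $U_f:=\emptyset$.

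\subsection{Ends, Ladders and Blocks}\label{sec:ends}

Let $D$ be a disk with a $K$-core $D_0\ne D$, and put $Z:=\partial D$. Consider the bridge tree of $D$ after erasing $D_0$, and call its leaves the \emph{ends} of $D$. In this subsection we assume that \emph{every end is a long face or the core}. An end that is a long face is its own main face.

Mark the following nodes: the core, the long faces, the nodes of degree at least $3$, and the bridges that are not chords. The tree has at most $q+1$ leaves. By $4$-connectivity, a bridge of degree $2$ that is not a chord has an inner vertex on $\partial D_0$, so it is adjacent to the core. Hence the marked nodes have total degree $O(q+1)$.

The chords thus fall into $O(q+1)$ sequences, which we call \emph{ladders}, in which consecutive chords have a single unmarked face between them. The endvertices of the chords of a ladder move monotonically along two arcs of $Z$, its \emph{sides}. Let $S$ consist of
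\begin{itemize}
\item the endvertices of the edges in $\Gamma$ and of the edges of $\partial D_0$ not on $f_0$,
\item the attachments of the bridges that are not chords, and
\item the endvertices of the first and last chord of each ladder.
\end{itemize}
Then $|S|=O(Kt)$. Every edge of $G$ in the interior of $D$ at a vertex of $Z-S$ belongs to a ladder. A subpath of $Z-S$ is \emph{rigid} if all such edges at its inner vertices lead to one and the same vertex. A subpath of $Z-S$ that is not rigid lies within one side of a ladder.

Now fix an end $E$. Let $P$ be the path in which it meets $Z$, and let $Q$ be the complementary path of $Z$. Their two common endvertices lie in $S$. Choose a largest family $Y_0,\dots,Y_m$ of disjoint $P$--$Q$ paths that avoid the interior of $D$, numbered along $P$. Here $Y_0$ and $Y_m$ are the endvertices of $P$. By Menger's theorem there are vertices $s_i\in Y_i$ that together meet all such paths.

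The family cuts $P$ into \emph{arcs} $P_1,\dots,P_m$. An arc is \emph{wide} if it is longer than $\lambda$, and $\beta(E)$ denotes the total length of the wide arcs. Split the family into groups of $\lambda^2$ consecutive paths, leaving fewer than $\lambda^2$ over. The disk outside $D$ between the first and last path of a group is a \emph{block} of $E$. Blocks of $E$ are pairwise disjoint, and a block $R$ meets $Z$ in two paths $P_R\subseteq P$ and $Q_R\subseteq Q$.

\begin{lemma}\label{lem:exchange}
Suppose that at least $t$ blocks $R$ of $E$ avoid $S$, contain no long face, and have $Q_R$ not rigid. Then there is a disk $D'$ with the same core and the same long faces as $D$, with fewer faces, and with $|\partial D'|\ge|Z|-t$.
\end{lemma}
\begin{proof}
At least half of these blocks have at most $2n/t$ vertices, and hence at most $\mu:=\lceil4n/t\rceil$ faces. Note that $\mu$ is bounded. Among them, $\Omega(n)$ blocks $R_1,R_2,\dots$ have their paths $Q_{R_j}$ in this order on one side of one ladder. Let $c_j$ be the first chord at an inner vertex of $Q_{R_j}$. These chords are pairwise disjoint, because no $Q_{R_j}$ is rigid.

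By averaging, there is $j$ such that the part $N$ of $D$ between $c_{j+1}$ and $c_{j+\mu+2}$ has boundedly many vertices. It consists of more than $\mu$ unmarked faces, and $D-N$ consists of two disjoint disks. One of the two contains $E$. For one choice of $R\in\{R_j,R_{j+\mu+3}\}$, the other has $Q_R$ on its boundary. Then $D':=(D-N)\cup R$ is a disk with fewer faces than $D$. Only boundedly many edges of $Z$ are lost, and none of them is in $\Gamma$.
\end{proof}

When $Q_R$ is rigid, a single path can collect nearly all of $P_R$ as well.

\begin{lemma}\label{lem:block}
Let $R$ be a block that avoids $S$ and has $Q_R$ rigid. Then $R$ contains a path $L$ that has the same endvertices as $Q_R$ and contains
\begin{itemize}
\item[(i)] every vertex of $Q_R$,
\item[(ii)] all vertices of every arc in $P_R$ other than the last two arcs, and
\item[(iii)] a vertex of $g-Z$, for every face $g\in R$ that meets $Z$ exactly in one edge of $Q_R$, this edge being neither the first nor the last.
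\end{itemize}
\end{lemma}
\begin{proof}
Let $Y,Y'$ be the first and last path of the group, and let $v$ be the endvertex of $Y$ on $P$. Apply (T1) to the subgraph of $G$ in $R$ and its face $\partial R$, to obtain a path $L$ through $v$ joining the endvertices of $Q_R$. Let $I$ be a component left by $L$.

If $I$ met $Q_R$, then $L$ would separate it from $Y\cup P_R\cup Y'$. By rigidity it would have at most $2+1$ neighbours in $G$. This is impossible, which proves (i). Moreover, $I$ meets $Y\cup Y'$, since otherwise all its edges lie in $R$ and it has at most three neighbours in $G$. Thus $I$ has at most two neighbours on $L$. By (i), it has a neighbour on $L$ in every path $Y_i$ that it meets.

If $I$ meets $P_R$, then it avoids $Y$, because $L$ passes through $v$. So it meets $Y'$ and at most one other path $Y_i$. This proves (ii). If (iii) failed for $g$, then the component containing $g-Z$ would have two neighbours in the interior of $Q_R$ and a third on $Y\cup Y'$.
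\end{proof}

The wide arcs, on the other hand, provide room for a new core. For a long face $f$ put
\[
\theta(f):=C\bigl(|U_f|+\eps|f|+\lambda^2t\bigr),
\]
where $C$ is a large absolute constant.

\begin{lemma}\label{lem:newcore}
Let the end $E$ be a long face $f$ with $\beta(f)\ge\theta(f)$. Then there are $t$ disjoint detours for $t$ different segments of order at most $\lambda$ in the interior of $P$, such that each meets $D$ only in its segment and none encloses a long face.
\end{lemma}
\begin{proof}
Take $W=\{f\}$, $M'=M$ and $\lambda'=\lambda$, so all edges of $f$ are free. Cut $f$ into $O(|f|/\lambda)$ segments, with each endvertex of $P$ a segment by itself. Let $U$ consist of $U_f$, the ends of the segments, and all $s_j$ with $|j-i|\le M+1$ for some wide arc $P_i$. Then $|U|\le|U_f|+O(\eps|f|)$, and every component of $G-U$ meeting $f$ is a cell.

A cell that meets a wide arc $P_i$ avoids $Q$. Otherwise it would contain a path outside the interior of $D$ from $P_i$ to some $s_j$ with $|j-i|>M+1$, and this path would meet more than $M$ of the paths $Y_h$. Hence such a cell meets $D$ only in inner vertices of $P$.

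By Lemma~\ref{lem:detour} and the choice of $C$, at least $2\lambda t$ of these cells are good. A segment meets at most $\lambda$ cells, so we obtain $2t$ detours from different cells for different segments. They are disjoint, and at most $q$ of them enclose a long face.
\end{proof}

After these detours are inserted, $f$ and the faces they enclose form a $K$-core. Its main face is $f$, and its adjuster consists of the at most $2\lambda t$ edges of the detours.

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

We show that a disk $D$ with a $K$-core $D_0\ne D$ can be replaced by a disk $D'$ with a $K$-core in one of two ways.
\begin{itemize}
\item[(a)] The core and the long faces are unchanged, the number of faces decreases, and $|\partial D'|\ge|\partial D|-t$.
\item[(b)] An end $E$ that is a long face or the core is deleted, and no long face is added. If $E$ is the core, then the new core has a long main face; otherwise the core is unchanged. With $f$ the main face of $E$,
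\begin{equation}\label{eq:loss}
|\partial D'|\ge|\partial D|-O\bigl(|U_f|+\eps|f|+\lambda^3Kt\bigr).
\end{equation}
\end{itemize}

If an end other than the core is a short face, then deleting it is a step of type (a). So we may assume that we are in the setting of Section~\ref{sec:ends} and that Lemma~\ref{lem:exchange} applies to no end.

\medskip\noindent\emph{Choosing the end.}
Take two ends $E,E'$ with $\beta(E)\le\beta(E')$. If $E$ is the core and $\beta(E')<\theta(E')$, exchange their names. If $E$ is the core and $\beta(E')\ge\theta(E')$, take detours along $E'$ from Lemma~\ref{lem:newcore}; they will give the new core. In every case
\begin{equation}\label{eq:beta}
\beta(E)\le\beta(E')\qquad\text{or}\qquad E\text{ is a long face with }\beta(E)<\theta(E).
\end{equation}
Add the vertices of the detours and of their segments, if any, to $S$. We still have $|S|=O(Kt)$. Start with the cycle $\partial(D-E)$ and insert the detours, which removes at most $\lambda t$ vertices from it.

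\medskip\noindent\emph{Collecting the arcs of $E$ that are not wide.}
Call a block $R$ of $E$ \emph{usable} if it avoids $S$, contains no long face, and has $Q_R$ rigid. Only $O(Kt)$ blocks are not usable. In each usable block, replace $Q_R$ by the path from Lemma~\ref{lem:block}. This gives a cycle, because the inner vertices of $P$ are not on $\partial(D-E)$. There are $O(|P|/\lambda^2)$ blocks. For each usable one we may miss its last two arcs and the arc that follows it. So the number of vertices of $P$ that are not on the cycle is at most
\begin{equation}\label{eq:lost}
\beta(E)+O\bigl(|P|/\lambda+\lambda^3Kt\bigr).
\end{equation}

\medskip\noindent\emph{Paying for the wide arcs.}
Let $P',Q'$ be the two paths of $Z$ defined by $E'$, and let $f'$ be the main face of $E'$. Along any arc of $P'$, at most four petals of $f'$ meet $Q'$. Otherwise three of them would be disjoint by (F1) and (F2), and the two paths bounding the arc could be replaced by three. Also, a vertex of $P'$ that is not on $f'$ lies in $S$ and in at most one petal. Hence at least
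\begin{equation}\label{eq:gain}
(1-4/\lambda)\,\beta(E')-O(Kt)
\end{equation}
edges $e$ of $f'\cap P'$ avoid $S$ and have a short petal $g_e$ that meets $Z$ only in $e$.

If such an edge $e$ lies in a usable block of $E$, then the cycle contains a vertex of $g_e-Z$ by Lemma~\ref{lem:block}(iii), with at most two exceptions per block. Every other such edge $e$ is still on the cycle. If the cycle contains no vertex of $g_e-Z$, we replace $e$ by the rest of $g_e$. By (F2), the vertices outside $Z$ obtained for different edges $e$ are distinct.

Let $D'$ be the side of the resulting cycle that contains $D-E$. It contains neither $E$ nor any new long face. The old core, or the new one if $E=D_0$, is a $K$-core of $D'$. Finally, \eqref{eq:beta}, \eqref{eq:lost} and \eqref{eq:gain} give \eqref{eq:loss}, since $\beta(E)\le|P|\le|f|+Kt$. This is a step of type (b).

\medskip\noindent\emph{Counting the lengths.}
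Every step of type (b), with at most one exception, decreases the number of long faces in the disk. So there are at most $q+1$ such steps, and the process stops at a disk equal to its core. Its main face belongs to the initial disk, so its boundary has length at most $\ell+Kt$.

Consider the windows of the successive boundary cycles. The first begins at $|\partial D|-Kt$ or higher, and the last begins at $\ell+Kt$ or lower. A step of type (a) lowers the window by at most $t$, so it skips no integer. A step of type (b) lowers it by at most $Kt$ plus the loss in \eqref{eq:loss}. No long face is deleted twice, so by \eqref{eq:t} and \eqref{eq:U} these steps skip $O(\eps n)$ integers in total.

A minimal subfamily of windows with the same union covers no point three times. It therefore has $O(n/t)$ members, and these contain $O(\eps n)$ missing integers. This proves the first assertion. If $q=0$, then some end other than the core is always a short face. So only steps of type (a) occur, and the second assertion follows.\qed

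\section{Cycle Spectra of 4-Connected Planar Graphs}\label{sec:spectra}

\subsection{An Overview}

Tutte~\cite{Tutte} proved that $G$ is hamiltonian. Bondy~\cite{Bondy} conjectured that at most one length is missing, and Malkevitch~\cite{Mal88} conjectured that none is missing if $G$ has a $4$-cycle. The lengths $3$, $5$ and $6$ always occur~\cite{WL,FJMS}. So do the lengths $n-1,\dots,n-7$, as far as they are at least $3$~\cite{Tho,TY,San,CFY,CHW}, and the lengths near $\frac n2$ found by Lo~\cite{Lo}.

As for the number of lengths, the faces on one side of a Hamilton cycle form a tree in the dual, and its subtrees correspond to cycles. This correspondence is the starting point of~\cite{Lo}, where it is credited to Mohr, and it immediately gives $\frac n2+1$ lengths. Mohar and Shantanam (see~\cite{Sha}) obtained $\lceil\frac n2\rceil+1$ lengths for the cycles through any prescribed edge, and about $\frac{5n}6$ lengths when $G$ has no $4$-cycle.

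Gaps caused by long faces were studied for $3$-connected planar graphs by Merker~\cite{Mer} and by Cui and Lo~\cite{CL}. The idea in Section~\ref{sec:below} of merging the shorter faces and counting the resulting regions against the longer faces comes from that line of work.

\subsection{Graphs with Few Disjoint Triangles}

\begin{lemma}\label{lem:few}
If $G$ has at most $\nu$ disjoint triangular faces, then $\mis[3,n]\le12\nu$.
\end{lemma}
\begin{proof}
Some set $U$ of at most $3\nu$ vertices meets all triangular faces, so their number $f_3$ is at most $\sum_{u\in U}d(u)$. By Euler's formula,
\[
\sum_f\max\{|f|-4,0\}=f_3-\sum_v\bigl(d(v)-4\bigr)-8\le4|U|\le12\nu .
\]
In particular there is a triangular face $xyz$. Apply (T1) to $G-z$, the face that contained $z$, and an edge of that face other than $xy$. By $4$-connectivity the resulting $x$--$y$ path is spanning, so $G-z$ has a Hamilton cycle through $xy$.

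Build up the side of this cycle not containing $z$ face by face, starting at $xy$ and always keeping a disk. We obtain cycles through $xy$ of lengths $L_1<L_2<\dots<L_k=n-1$. With $L_0:=2$, adding a face $f$ increases the length by $|f|-2$. Using $z$, we also obtain every length $L_i+1$. So the step that adds $f$ skips at most $\max\{|f|-4,0\}$ lengths.
\end{proof}

\subsection{Cycles Longer than Every Face}

Let $C$ be a Hamilton cycle, let $D$ be one of its sides, and let $T$ be the tree formed by $D$ in the dual.

\begin{lemma}\label{lem:band}
For every constant $\gamma>0$ there is a constant $c>0$ such that the following holds. If a path of $T$ contains $\gamma n$ disjoint triangles, then $G$ has a cycle of length at least $(1-\eps)n$ with $cn$ disjoint ears.
\end{lemma}
\begin{proof}
Direct the path from left to right. It enters and leaves each of its inner triangles through two chords, the left and right \emph{rung} of the triangle. By averaging, there are $m=\Omega(n)$ consecutive ones of the given triangles, $\tau_1,\dots,\tau_m$, such that at most $\eps n/2$ vertices lie between the left rung of $\tau_1$ and the right rung of $\tau_m$, inclusive. These vertices form two disjoint subpaths $P,Q$ of $C$, the \emph{strands}. Each $\tau_i$ has two vertices on one strand and one on the other. The other vertices of $C$ are \emph{outer}; they form a left and a right outer path.

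Let $V_i$ consist of the vertices of $P\cup Q$ from the left rung of $\tau_i$ up to, but excluding, the left rung of $\tau_{i+1}$ (for $i=m$, up to the end). A path arriving at $\tau_i$ on either strand can visit its three vertices consecutively and continue to the right. It can also use a rung to change strands. Hence:
\begin{itemize}
\item[($*$)] If $b\ge a+2$, $x\in V_a$ and $y\in V_b$, then $V_a\cup\dots\cup V_b$ contains an $x$--$y$ path with $b-a-2$ disjoint ears. In $V_a$ it only follows the strand of $x$ to the right, and in $V_b$ it only follows the strand of $y$ up to $y$.
\end{itemize}

Split $\{2,\dots,m-1\}$ into $\lceil20/\eps\rceil$ nearly equal intervals. An interval $J$ is \emph{rich} for a strand if the vertices of that strand in $\bigcup_{i\in J}V_i$ have at least two outer neighbours in total. A pair $(p,q)\in V(P)\times V(Q)$ is a \emph{bottleneck} if no edge joins a vertex of $P\cup Q$ strictly to its left with one strictly to its right. It lies \emph{at} $i$ if $p\in V_i$; the rungs then force $q\in V_{i-1}\cup V_i\cup V_{i+1}$. (In this proof $q$ denotes a vertex.)

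\medskip\noindent\emph{Case 1: every interval is rich for some strand.}
We may assume that half of them are rich for $P$. The edges from these intervals to outer vertices lie outside $D$ and do not cross, so the outer ends of those leaving $P$ move monotonically along $C-P$. In particular, the first outer neighbours of different rich intervals are different. Cut the outer paths into at most $4/\eps$ pieces of order at most $\eps n/2$. Some piece contains three of these neighbours. So there are edges $xr,x'r'$ with $x\in P\cap V_a$, $x'\in P\cap V_b$ and $b-a=\Omega(n)$, where $r\ne r'$ lie in one piece.

Say that this piece is on the left; the other case is the mirror image. The left outer path and the left rung of $\tau_1$ form a cycle. Replace the part of the piece between $r$ and $r'$ by the following route. Go from $r$ to $x$, and by ($*$) to a vertex of $Q\cap V_b$. Continue along $Q$ and the right outer path, return along $P$ to $x'$, and go to $r'$. The resulting cycle is as required.

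\medskip
From now on let $J$ be an interval that is rich for neither strand. Denote the outer neighbours of its two strands by $r_P$ and $r_Q$, where they exist. Split $J$ into five nearly equal intervals $J_1,\dots,J_5$.

\medskip\noindent\emph{Case 2: there are bottlenecks $(p,q)$ in $J_2$ and $(p',q')$ in $J_4$.}
Let $X$ be the set of vertices of $P\cup Q$ strictly between them. Let $H$ be $G-X$ with the edges $pq$ and $p'q'$ drawn, or redrawn, in $D$. Then $H$ is plane and is spanned by two disjoint cycles $C_1\ni p,q$ and $C_2\ni p',q'$.

One of these cycles, say $C_1$, contains at most one of $r_P,r_Q$. Deleting that vertex and $p,q$ does not disconnect $G$, and the other vertices of $C_1$ have no neighbours in $X\cup\{p',q'\}$. So an edge joins $C_1-\{p,q\}$ to $C_2-\{p',q'\}$, and $H+pp'$ is $2$-connected.

The neighbours of $X$ lie on one face of $H$, in the cyclic order $p,q,r_Q,q',p',r_P$, where $r_P$ and $r_Q$ may be absent or equal. By (T1), take a $p$--$p'$ path $L$ in $H$ through $r_Q$, or through $q$ if $r_Q$ is absent. By planarity, a component of $H-V(L)$ contains at most one neighbour of $X$. By $4$-connectivity it contains exactly one, and no further vertex. So $L$ misses at most three vertices of $H$.

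If $L$ uses $pq$ or $p'q'$, then this is its first or last edge, and we drop it. Now join the endvertices of $L$ through $X$, following their strands into $J_3$ and using ($*$) there. The resulting cycle is as required.

\medskip\noindent\emph{Case 3: some $J'\in\{J_2,J_4\}$ has no bottleneck.}
A \emph{rerouting} of an interval $I$ is a pair of disjoint paths in $\bigcup_{i\in I}V_i$ from the first vertices of the two strands in this set to their last vertices, paired in either way. Reroutings of disjoint intervals can be substituted into $C$ simultaneously, and the result is a cycle containing all outer vertices.

We claim that every $i\in J'$, apart from the first four and last four, lies in an interval $I$ having a rerouting with at least $|I|/6$ disjoint ears. This suffices, because a minimal cover by such intervals splits into two families of disjoint intervals.

Suppose that an edge joins $V_a$ to $V_b$, where $a\le i\le b+1$ and $b-a\ge3$. Let one path follow the strands and this edge, and let the other use ($*$). This proves the claim with $I=[a,\max\{b,i\}]$. So assume that there is no such edge. We find a rerouting with one ear, and our assumption ensures that it stays within $I=[i-3,i+2]$.

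By symmetry, let $\tau_i=pp'q$, with $p$ to the left of $p'$ on $P$. Let $X$ be the set of vertices of $P$ strictly between $p$ and $p'$. Let $V^-$ and $V^+$ consist of the vertices of $P\cup Q$ to the left of $(p,q)$ and to the right of $(p',q)$, respectively. A \emph{bypass} is a path from $V^-$ to $V^+$ with all inner vertices in $X$.

A bypass exists. Indeed, suppose that no edge joins $V^-$ to $V^+$. As $(p,q)$ and $(p',q)$ are not bottlenecks, there is an edge from $V^-$ to $X\cup\{p'\}$ and an edge from $X\cup\{p\}$ to $V^+$. Both lie outside $D$ and they do not cross, so both have an endvertex in $X$.

If some bypass ends on $Q$, let one path follow a strand, the bypass, and then $Q$. The other path arrives on the other strand, traverses $qpp'$ or $pqp'$, and continues on $P$. So we may assume that all bypasses end on $P$.

Let $\Lambda$ be the path formed by the left rung of $\tau_{i-1}$ and the parts of both strands to its left. In $G[V(P\cup Q)]-q$, identify $p,p'$ to a vertex $u$, and identify $V^+$ to a vertex $u'$. Suppose that one vertex $z$ separates $\Lambda$ from $\{u,u'\}$. The bypass shows that $z\ne u$, so $z$ lies on $P$ between that rung and $p$. Then $(z,q)$ is a bottleneck, a contradiction.

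By Menger's theorem there are therefore two disjoint paths from $\Lambda$, one to $\{p,p'\}$ and one to $V^+$. The second finishes with a bypass, so it ends on $P$, and we continue it along $P$. We continue the first through the other vertex of $\{p,p'\}$ to $q$, and then along $Q$. Deleting the part of $\Lambda$ between their initial vertices gives a rerouting with an ear.
\end{proof}

\begin{lemma}\label{lem:top}
There are constants $K_0,K_1$ such that the following holds. If $G$ has $\eps n$ disjoint triangular faces, then some disk with boundary length at least $(1-\eps)n$ has a $K_0$-core or a $K_1$-core, with an exact adjuster.
\end{lemma}
\begin{proof}
Let $D$ be a side of $C$ containing at least half of the given triangles. Put $\rho:=\eps/8$, $K_0:=\max\{2\lambda,256/\rho^2\}$ and $t:=t(K_0)$. A \emph{lobe} is a maximal subpath of $C$ of length at most $t$ whose endvertices are joined by a chord in $D$. Lobes are edge-disjoint. The faces not cut off by their chords form a subtree of $T$ with at most $n/t$ leaves. If this subtree contains $2\rho n$ of the triangles, then one of its paths contains at least $2\rho t\ge2\rho\,\delta(K_0)n$ of them. In this case Lemmas~\ref{lem:band} and~\ref{lem:core} finish the proof, with a suitable $K_1$.

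So assume that at least $2\rho n$ triangles lie in lobes. Order the faces of each lobe so that deleting them in turn shortens the lobe step by step to its chord. Deleting $g$ shortens it by the \emph{weight} $|g|-2$. Give $g$ the \emph{score} $1-\rho$ if it is a triangle, and $-\rho(|g|-2)$ otherwise. The total score is at least $\rho n$.

In each lobe keep a final part of the sequence, possibly empty, of maximum score, and delete the preceding faces in advance. Every initial part of a kept sequence has non-negative score. The kept sequences have total score, and hence total weight, at least $\rho n$.

Concatenate the kept sequences of consecutive lobes into at least $\lfloor\rho n/(2t)\rfloor$ groups, each of weight between $t$ and $2t$. Let $A$ be the set of partial sums of the weights in one group, including $0$. For an integer $1\le x\le t$, the shortest initial part of weight at least $x$ contains at least $\rho x$ triangles. Each of them gives a different partial sum in $[1,x]$. Thus $|A\cap[1,x]|\ge\rho x$.

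Add all integers above $t$ to these sets and apply (T3). It follows that any $\lceil1/\rho\rceil$ groups together can shorten the cycle further by each of $0,1,\dots,t$. So a subpath of $C$ spanning that many groups is an exact adjuster. There are at least $\lfloor\rho^2n/(4t)\rfloor\ge32n/(K_0t)$ edge-disjoint such subpaths, and Lemma~\ref{lem:core} applies.
\end{proof}

\subsection{Cycles Shorter than Some Face}\label{sec:below}

Lemma~\ref{lem:main} stops at the length of the longest face in the disk. To go below that length we restart from a different disk.

\begin{lemma}\label{lem:below}
Let $\ell\ge\eps n$ be the length of a face, and let $\ell'$ be the next smaller face length. Then $\mis[\ell',\ell]=O(\eps n)$.
\end{lemma}
\begin{proof}
Call the $w\le6/\eps$ faces of length at least $\ell$ \emph{walls}. By Lemma~\ref{lem:main}, it suffices to find a disk without walls that has a core and boundary length at least $\ell-O(\eps n)$. Put $K_2:=\max\{2\lambda,\eps^{-3}\}$ and $t:=t(K_2)$, so that $w^2t=O(\eps^2n)$. Let $\xi>0$ be a constant much smaller than $\eps^3\delta(K_2)$, so that every term $O(w^2\xi n)$ below is at most $\eps t$.

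\medskip\noindent\emph{Step 1: inserting detours.}
Use Section~\ref{sec:detours} with $W$ the set of walls, $M':=M(\xi)$, $\lambda':=\lceil M'/\xi\rceil$, and $O(n/\lambda')$ segments. Let $U$ consist of a set from (T2) and the ends of the segments. By Lemma~\ref{lem:detour}, all but $O(w\xi n)$ free edges lie in good cells.

Group consecutive segments of the walls into $O(1/\xi)$ \emph{stretches} of order at most $\xi n$. A stretch is \emph{rich} if it meets at least $\xi^2n/M'$ good cells. For a small constant $c>0$, we can greedily select $\lceil cn\rceil$ good cells meeting each rich stretch, so that no segment meets two selected cells. We take $c$ so small that the selected cells and the segments they meet have at most $\xi n$ vertices in total. Discard the at most $w^2$ selected cells whose detours enclose a wall.

Insert the remaining detours, add the enclosed faces to the corresponding walls, and erase the enlarged walls. This gives a $2$-connected plane graph $G'$, in which the walls meet one another exactly as they did in $G$.

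\medskip\noindent\emph{Step 2: choosing a disk.}
We claim that $G'$ has a disk without walls whose boundary contains
\begin{equation}\label{eq:walls}
\ell-O(\xi n)\text{ edges of walls,}\qquad\text{or}\qquad\ell/2-O(\xi n)\text{ edges of a single wall.}
\end{equation}
Partition the faces of $G'$ other than the walls into as few disks as possible, called \emph{parts}. If two parts share an edge, then at least two holes of their union contain walls, since otherwise we could merge parts. Choose parts $D_1,D_2$ sharing an edge, and a hole $\Delta$ of their union containing a wall, with $\Delta$ minimal. If no two parts share an edge, let $D_1=D_2$ be any part and let $\Delta$ be its complement.

No part $D_3\subseteq\Delta$ shares an edge with another part $D_4$. Indeed, $D_4$ would lie in $\Delta$ or be one of $D_1,D_2$. In both cases the faces outside $\Delta\cup D_4$ are connected in the dual, so they lie in one hole of $D_3\cup D_4$. Another hole containing a wall would then be properly contained in $\Delta$.

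So every part in $\Delta$ is bounded by walls. Its \emph{corners} are the vertices at which the bounding wall changes. Consider a part with at most three corners, and give back to it the faces enclosed by the detours on its boundary. Only its corners then have neighbours outside it. By $4$-connectivity, it is a triangle on its corners or it contains every vertex of $G$. The first happens for boundedly many parts. In the second case all but at most three wall edges lie on its boundary, and the claim holds. So assume that the second case does not occur.

Let $\Delta$ contain $w'$ walls and $d$ parts with at least four corners. If $w'=1$, then $\Delta$ is that wall, and half of its edges lie on $D_1$ or on $D_2$. Let $w'\ge2$. Join each of the $d$ parts to a wall once for each path of its boundary between consecutive corners. This plane bipartite multigraph has no face of length $2$, so $4d\le2(d+w')-4$, that is, $d+2\le w'$. All but boundedly many edges of the $w'$ walls lie on these $d$ parts or on $D_1,D_2$. Averaging proves the claim.

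Extend the disk to an inclusion-maximal disk $D$ of $G'$ without walls. It still satisfies \eqref{eq:walls}. A wall meets $\partial D$ in at most $w$ components, since every region between two consecutive components contains a wall by maximality. For the same reason, every leaf of the bridge tree of the complement of $D$ is a wall, unless that complement is a single wall. At most $w^2$ of its bridges contain a wall vertex outside $D$, so these bridges have $O(w^2)$ attachments in total. Let $S$ consist of these attachments and the endvertices of the components in which the walls meet $\partial D$. Then $|S|=O(w^2)$.

\medskip\noindent\emph{Step 3: some rich stretch, with its detours inserted, lies on $\partial D$.}
For each selected cell, its remaining vertices and its one or two segments, as modified, span a connected subgraph of $G'$. These subgraphs are disjoint. If one of them meets $D$ and avoids $S$, then its detour lies on $\partial D$. Hence $\partial D$ has at least $cn/2$ disjoint ears.

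In the first case of \eqref{eq:walls}, $\partial D$ is long enough. In the second case let $f$ be the original wall, and consider its edges on $\partial D$ that avoid the modified segments. Delete from $D$, in turn, each of their petals that meets the current boundary only in that edge. The ears are kept. Afterwards each of these petals has a vertex outside $f$ on the boundary, and these vertices are distinct by (F2). So the boundary has length at least $\ell-O(\xi n)$. In both cases Lemma~\ref{lem:core}, with $K=\max\{2\lambda,128/c\}$, gives a core.

\medskip\noindent\emph{Step 4: no rich stretch lies on $\partial D$.}
Let $X$ be the set of wall edges on $\partial D$. Only $O(w^2)$ stretches lie partly on $\partial D$, so all but $O(w^2\xi n)$ edges of $X$ are unmodified and not free. For each of these edges choose another wall that its petal meets outside the edge. By planarity and (F2), the choices along one wall contain no subsequence $abab$. So they change $O(w^2)$ times in total.

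If the choices at two consecutive edges of a wall $f$ agree, then by (F3) their common vertex has two chords of $\partial D$ in $D$, leading to wall vertices outside $f$. Let $N$ be the number of chords found in this way. Each chord is found at most twice, and at most once from any one wall. So in both cases of \eqref{eq:walls},
\[
N\ge\max\{|X|,\ell\}-O(w^2\xi n).
\]

These chords cut $D$ into $N+1$ pieces, which form a tree. Mark the pieces that have degree at least $3$ or contain an edge of $\partial D$ incident with $S$. Every leaf is marked, since its arc of $\partial D$ leaves a wall. So there are $O(w^2)$ marked pieces, and the unmarked ones form $O(w^2)$ paths. Each unmarked piece $g$ is bounded by two chords and by edges of $X$. Therefore
\begin{equation}\label{eq:excess}
\sum_{g\text{ unmarked}}\bigl(|\partial g|-3\bigr)\le|X|-N+O(w^2)\le\eps t .
\end{equation}

Some of these paths have more than $t$ pieces, because $w^2t=O(\eps^2n)$. Choose one that has no other such path on one of its two sides in the tree, and delete that side from $D$. The remaining disk has $N-O(w^2t)$ non-crossing chords, so its boundary has length at least $\ell-O(\eps n)$.

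Let $D_0$ be the union of the first $t+1$ pieces of the chosen path, counted from the deleted side. Let $\Gamma$ be $\partial D_0$ without the chord that joins it to the rest. By \eqref{eq:excess}, $|\partial D_0|\le3t$. Deleting the first $0,1,\dots,t$ pieces shortens $\Gamma$ by $t+1$ different amounts, all at most $t+\eps t$. So $\Gamma$ is an adjuster with $a=t$, and $D_0$ is a $K_2$-core.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has fewer than $\eps n$ disjoint triangular faces, then $\mis[3,n]\le12\eps n$ by Lemma~\ref{lem:few}. Otherwise, let $\ell_1>\ell_2>\cdots$ be the distinct face lengths. Lemmas~\ref{lem:top} and~\ref{lem:main} give $\mis[\ell_1,n]=O(\eps n)$. Lemma~\ref{lem:below} gives $\mis[\ell_{i+1},\ell_i]=O(\eps n)$ for each of the at most $6/\sqrt\eps$ indices with $\ell_i\ge\sqrt\eps\,n$. Hence $\mis[3,n]=O(\sqrt\eps\,n)$ for large $n$. The implied constant is absolute and $\eps$ is arbitrarily small, so the theorem follows.
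\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\delta:=\min\{\delta(K_0),\delta(K_1)\}$ with the constants of Lemma~\ref{lem:top}. Then $q=0$ for both constants. By Lemma~\ref{lem:top}, the second assertion of Lemma~\ref{lem:main} and \eqref{eq:t}, no integer between $2\eps n$ and $(1-2\eps)n$ is missing. Applying this with $\eps/2$ in place of $\eps$ proves the theorem.
\end{proof}

\end{document}
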